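\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\tO}{\tilde{O}}

\begin{document}

\title{Dual-Failure Replacement Paths in $n^{8/3}$ Time\\ and in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dual-failure replacement paths problem asks, for a digraph on $n$ vertices with two terminals $s,t$, how far $t$ is from $s$ after any two edges are deleted. For unweighted digraphs, Vassilevska Williams, Woldeghebriel and Xu [FOCS 2022] showed that combinatorial algorithms need $n^{8/3-o(1)}$ time under the Boolean matrix multiplication hypothesis, and they asked for a matching algorithm. Chechik and Zhang [ICALP 2024] obtained a runtime of $\tO(n^{3-1/18})$, which Harada and Terao [2026] improved to $\tO(n^{11/4})$.

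We close this gap with a randomized combinatorial algorithm that runs in $\tO(n^{8/3})$ time. With fast matrix multiplication we solve the same problem in $\tO(n^\omega)$ time, matching the known bound for a single failure. For integer weights in $\{-M,\dots,M\}$ we obtain $\tO(M^{\frac{1}{4-\omega}}n^{2+\frac{1}{4-\omega}})=O(M^{0.615}n^{2.615})$. The previous algebraic bound was $\tO(Mn^{2.8716})$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple digraph with $n$ vertices and $m$ edges, and fix $s,t\in V$. Replacement path problems ask for the distance $\dist(s,t,G\setminus F)$ for every small set $F$ of failed edges.

For one failure in an unweighted digraph, Roditty and Zwick \cite{RZ12} gave a combinatorial algorithm, that is, one without fast matrix multiplication, with runtime $\tO(m\sqrt n)$. This is optimal under the hypothesis that Boolean matrix multiplication (BMM) has no truly subcubic combinatorial algorithm \cite{VW18}. For integer weights in $\{-M,\dots,M\}$, there is an algebraic algorithm with runtime $\tO(Mn^\omega)$ \cite{Vas11}.\footnote{Here $\omega\ge2$ is any exponent such that two $n\times n$ integer matrices can be multiplied with $O(n^\omega)$ operations. Our numerical bounds use $\omega<2.372$ \cite{VXXZ24}. They improve further with the recently announced bound of $9/4$ on the matrix multiplication exponent \cite{OAI26}.}

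For two failures, Vassilevska Williams, Woldeghebriel and Xu \cite{VWX22} gave an $\tO(n^3)$-time algorithm for general weights and the first subcubic algebraic algorithm for small weights. They also proved that, under the BMM hypothesis, combinatorial algorithms need $n^{8/3-o(1)}$ time on unweighted digraphs, and they posed the problem of attaining this bound. Chechik and Zhang \cite{CZ24} found the first truly subcubic combinatorial algorithm, with runtime $\tO(n^{3-1/18})$, and lowered the algebraic bound to $\tO(Mn^{2.8716})$. The best combinatorial runtime so far is $\tO(n^{11/4})$, due to Harada and Terao \cite{HT26a}.

\subsection{Our results}

We say that an algorithm \emph{solves dual-failure replacement paths} if it builds a table of size $\tO(n^2)$ from which $\dist(s,t,G\setminus\{f_1,f_2\})$ can be read in polylogarithmic time, for any $f_1,f_2\in E$. Our main result matches the lower bound of \cite{VWX22}.

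\begin{theorem}\label{thm:comb}
In a simple unweighted digraph on $n$ vertices, dual-failure replacement paths can be solved with high probability in $\tO(n^{8/3})$ time, without fast matrix multiplication.
\end{theorem}

When fast matrix multiplication is allowed, we handle two failures within the time known for one.

\begin{theorem}\label{thm:omega}
In a simple unweighted digraph on $n$ vertices, dual-failure replacement paths can be solved with high probability in $\tO(n^\omega)$ time.
\end{theorem}

For small weights we match Zwick's bound for all-pairs shortest paths \cite{Zwi02}, in its form for square matrix multiplication.

\begin{theorem}\label{thm:weighted}
In a simple digraph on $n$ vertices with weights in $\{-M,\dots,M\}$ and no negative cycle, dual-failure replacement paths can be solved with high probability in $\tO(M^{\frac1{4-\omega}}n^{2+\frac1{4-\omega}})$ time.
\end{theorem}

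Theorem~\ref{thm:comb} is conditionally optimal as a function of $n$. We do not obtain a deterministic algorithm, a bound such as $\tO(mn^{2/3}+n^2)$ for sparse graphs, or $\tO(Mn^\omega)$ for weighted graphs.

\subsection{Other related works}

Chechik and Magen \cite{CM20} solved single-source replacement paths in unweighted digraphs in $\tO(m\sqrt n+n^2)$ time. Harada and Izumi \cite{HI26} extended this to many sources, building on \cite{GJM20}; their algorithm is a subroutine both in \cite{HT26a} and here. For undirected graphs, Nogler and Vassilevska Williams \cite{NV26} reduced the dual-failure problem to the single-source problem. For three or more failures, Harada and Terao \cite{HT26b} matched the output size up to a logarithmic factor. Subgraphs with $O(n^{5/3})$ edges that preserve single-source distances under two failures were constructed in \cite{Par15,GK17}.

\subsection{Combinatorial algorithm for unweighted digraphs}

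Let $\pi$ be a shortest $st$-path and let $L\approx n^{2/3}$. As in \cite{RZ12}, we sample $\tO(n/L)$ pivots that hit all relevant paths of length $L$. Within our budget, the algorithm of \cite{HI26} gives all single-failure distances to and from the pivots.

\subsubsection{One failure on the $st$-path}

Here the replacement path leaves $\pi$ once. Long detours contain a pivot, and short ones stay within $O(L)$ consecutive BFS layers, as in \cite{CZ24,HT26a}. In such a window there are $O(L)$ possible departure vertices. Treating them as unrelated sources costs $n^2\sqrt{Ln}$ with \cite{HI26}, and no choice of $L$ then beats $n^{11/4}$.

The sources are however \emph{nested}: when the $i$-th edge of $\pi$ fails, all vertices before it are available. For a vertex $v$ and a budget $\tau$, consider the edges that lie on every route to $v$ of length at most $\tau$ from the first $i$ sources. Our main observation is that if this set is nonempty for some $i$, then for all smaller $i$ it can be derived from sets already computed, without looking at the edges entering $v$. So each scan of these edges either settles an index $i$ permanently or is the last scan for the current $\tau$. This gives $O(L)$ scans per vertex instead of $L^2$. The amortization is in the spirit of Even and Shiloach \cite{ES81}.

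\subsubsection{Both failures on the $st$-path}

Nearby failures are handled by compressing the graph onto a window of $\pi$, following \cite{VWX22,CZ24,HT26a}. For distant failures we cut the replacement path at the pivots. A piece is affected by both failures only if it starts near the later failure and jumps back close to the earlier one. We split such a piece at one of $O(L)$ vertices, so that each half depends on one failure. A single auxiliary graph with $O(n)$ vertices supplies the second halves for all windows at once.

\subsection{Faster algebraic algorithms}

Theorem~\ref{thm:weighted} combines the recursion on pairs of blocks from \cite{HT26b} with the graph compression of \cite{Vas11,GV20}. For Theorem~\ref{thm:omega} we show that all single-failure distances from a set $S$ to a set $T$ can be computed in $\tO(n^\omega+n|S||T|)$ time. We then reduce the dual-failure problem to such instances, some on compressed graphs, in which the products $|S||T|$ add up to $\tO(n)$.

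\subsection{Organization}

Sections~\ref{sec:nested}--\ref{sec:two} prove Theorem~\ref{thm:comb}. Section~\ref{sec:weighted} proves Theorem~\ref{thm:weighted}, and Section~\ref{sec:omega} proves Theorem~\ref{thm:omega}.

\section{Preliminaries}

We write $\dist(x,y,G)$ for the distance from $x$ to $y$ in $G$, $|\rho|$ for the number of edges of a walk $\rho$, and $\rho[x,y]$ for a sub-path. For an edge set $B$, $V(B)$ is its set of endpoints. We abbreviate $G\setminus\{f\}$ to $G\setminus f$, and $f=\bot$ means that no edge is deleted. The notation $\tO$ and the phrase ``with high probability'' refer to the size of the original input, also in calls on smaller graphs.

Our algorithms compute several upper bounds on each distance and return the smallest. They therefore need not know which case of the analysis applies.

A standard bit-separation argument lets us assume that few edges can fail.

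\begin{lemma}\label{lem:designated}
It suffices to solve $O(\log^2n)$ instances of the following problem on graphs with $O(n)$ vertices. Given a set $E^*$ of \emph{designated} edges, at most four leaving each vertex, compute $\dist(s,t,G\setminus\{f_1,f_2\})$ for all $f_1,f_2\in E^*$. The reduction preserves being unweighted, and it preserves the weight bound $M$ and the absence of negative cycles.
\end{lemma}
\begin{proof}
Number the vertices in binary and fix two bit positions $p_1,p_2$. Let $c(y)\in\{0,1\}^2$ consist of these two bits of $y$. For each vertex $x$ add four vertices $x^c$ and four designated edges $(x,x^c)$. Replace each edge $(x,y)$ by $(x^{c(y)},y)$, with the same weight. Designated edges have weight $0$ in the weighted case. In the unweighted case all lengths simply double.

Simulate the failure of $(x,y)$ by that of $(x,x^{c(y)})$. This never underestimates the distance. Conversely, let $f_a=(x_a,y_a)$ for $a=1,2$. A shortest path avoiding $f_1,f_2$ has at most one edge $(x_a,y_a')$ leaving $x_a$, and $y_a'\ne y_a$. If $y_a'$ and $y_a$ differ in position $p_a$ for both $a$, the path survives. So the minimum over all $(p_1,p_2)$ is exact.
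\end{proof}

\paragraph{Pivots.} For powers of two $k=O(n)$ we sample nested sets $V=U_1\supseteq U_2\supseteq U_4\supseteq\cdots$. The set $U_k$ contains each vertex independently with probability $\min\{1,C\log n/k\}$, for a large constant $C$. Given polynomially many paths and vertex sets chosen independently of the sample, the following holds with high probability:
\begin{itemize}
\item any $\lceil k/2\rceil$ consecutive vertices of each path include a vertex of $U_k$;
\item each set $X$ satisfies $|U_k\cap X|=\tO(1+|X|/k)$.
\end{itemize}
Every subroutine draws its own sample. We fix the shortest paths used in its analysis beforehand and assume that these events hold.

\subsection{Unweighted digraphs}

Delete all vertices that lie on no walk from $s$ to $t$. Let $\pi=\langle u_0,\dots,u_\ell\rangle$ be a shortest $st$-path, let $e_i=(u_i,u_{i+1})$, and let $H=G\setminus E(\pi)$. If no failed edge is on $\pi$, the answer is $\ell$. We use two level functions:
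\[
\phi(v)=\dist(s,v,G),\qquad \lambda(v)=\ell-\dist(v,t,G).
\]
Each of them increases by at most $1$ along any edge. Also $\lambda\le\phi$, and $\phi(u_a)=\lambda(u_a)=a$.

Suppose $e_i$ is the first and $e_j$ the last failed edge on $\pi$. We call a shortest replacement path \emph{canonical} if it has the form
\[
\pi[s,u_a]\circ\alpha\circ\pi[u_b,t],\qquad a\le i,\quad b>j,
\]
where no inner vertex of $\alpha$ lies on $\pi[s,u_i]$ or $\pi[u_{j+1},t]$. One exists whenever the distance is finite. Indeed, take any shortest replacement path and follow $\pi$ up to its last vertex on $\pi[s,u_i]$. Follow $\pi$ again from its next vertex on $\pi[u_{j+1},t]$. If $e_i$ is the only failed edge on $\pi$, then $\alpha$ lies in $H$ and is called the \emph{detour}.

We use the following result as a black box.

\begin{lemma}[{\cite[Theorem 1]{HI26}}]\label{lem:msrp}
Given $\sigma$ sources in an unweighted digraph $G$, a combinatorial algorithm computes with high probability $\dist(x,v,G\setminus f)$ for all sources $x$, vertices $v$ and edges $f$, in $\tO(m\sqrt{\sigma n}+\sigma n^2)$ time. Only edges $f$ on a fixed shortest $xv$-path are listed, as the others leave the distance unchanged.
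\end{lemma}

\subsection{Weighted digraphs}

\begin{lemma}[\cite{VWX22,HT26b}]\label{lem:cubic}
In a weighted digraph on $N$ vertices with no negative cycle, a deterministic combinatorial algorithm solves dual-failure replacement paths in $\tO(N^3)$ time.
\end{lemma}

When we apply Lemma~\ref{lem:cubic}, only $O(N)$ edges can fail, and we subdivide them to remove parallel edges.

\begin{lemma}[\cite{AGM97,Zwi02}]\label{lem:minplus}
The min-plus product of two $N\times N$ matrices with entries in $\{-W,\dots,W\}\cup\{\infty\}$ can be computed, with witnesses, in $\tO(\min\{WN^\omega,N^3\})$ time.
\end{lemma}

\section{Replacement paths from nested sources}\label{sec:nested}

This section proves the main new ingredient of Theorem~\ref{thm:comb}.

\begin{lemma}\label{lem:nested}
Let $K$ be an unweighted digraph with $N$ vertices and $m$ edges. Let $z_1,\dots,z_k$ be distinct vertices with integer offsets $o_a\ge0$, such that $o_b\le o_a+\dist(z_a,z_b,K)$ for all $a,b$. Define
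\[
d_i^f(v)=\min_{a\le i}\{o_a+\dist(z_a,v,K\setminus f)\}.
\]
For any integer $\Lambda\ge1$, a deterministic algorithm builds a data structure in $\tO((k+\Lambda)m+k\Lambda N)$ time. Given $i,f,v$, the structure returns $d_i^f(v)$ in $\tO(1)$ time if this value is at most $\Lambda$, and returns $\infty$ otherwise.
\end{lemma}

An \emph{$i$-walk} is a walk that starts at some $z_a$ with $a\le i$. Its \emph{cost} is $o_a$ plus its number of edges. Let $d_i(v)$ be the least cost of an $i$-walk to $v$. Let $T_i$ be a forest of cheapest $i$-walks, and let $T_i[v]$ be its path to $v$. By the condition on the offsets, we can take the roots of $T_i$ to be exactly $z_1,\dots,z_i$.

\begin{definition}
For $\tau\ge d_i(v)$, let $\dom_i(v,\tau)$ be the set of edges that lie on every $i$-walk to $v$ of cost at most $\tau$.
\end{definition}

These edges lie on every cheapest $i$-walk to $v$. They appear on each such walk in the same order, namely by the value of $d_i$ at their tails. We regard $\dom_i(v,\tau)$ as a list in this order. We have $d_i^f(v)\le\tau$ if and only if $d_i(v)\le\tau$ and $f\notin\dom_i(v,\tau)$. So a query is a binary search over $\tau$, once we have the lists for all $\tau\le\Lambda$.

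\begin{claim}\label{clm:prefix}
If $v$ has parent $p$ in $T_i$, then $\dom_i(v,\tau)$ is a prefix of the list $C$ obtained by appending $(p,v)$ to $\dom_i(p,\tau-1)$.
\end{claim}
\begin{proof}
An edge outside $C$ is avoided by an $i$-walk to $p$ of cost at most $\tau-1$, and also by the extension of this walk to $v$. Hence $\dom_i(v,\tau)\subseteq C$.

Let $f\in\dom_i(v,\tau)$, and let $f'$ precede $f$ in $C$, so that $f'\in\dom_i(p,\tau-1)$. Suppose that some $i$-walk to $v$ of cost at most $\tau$ avoids $f'$. This walk contains $f$. Replace its part from the tail of $f$ onwards by the corresponding part of $T_i[v]$, which is a shortest path, avoids $f'$, and ends with $(p,v)$. Dropping the last edge leaves an $i$-walk to $p$ of cost at most $\tau-1$ that avoids $f'$. This is a contradiction.
\end{proof}

\begin{claim}\label{clm:shift}
Let $i<j$ and $d_i(v)\le\tau$, and suppose that $\dom_j(v,\tau)\neq\emptyset$. Put $\Delta=d_i(v)-d_j(v)\ge0$. Then $\dom_i(v,\tau)$ and $\dom_j(v,\tau-\Delta)$ are nonempty and have the same last edge.
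\end{claim}
\begin{proof}
The second list is defined because $d_j(v)\le\tau-\Delta$. Take $f\in\dom_j(v,\tau)$, and let $q$ be its head. Every $i$-walk is a $j$-walk, so $f$ belongs to both lists.

Let $Q$ be a shortest path from $q$ to $v$ in $K$. For $h\in\{i,j\}$ the path $T_h[v]$ contains $f$, so $d_h(v)=d_h(q)+|Q|$. In particular $d_i(q)-d_j(q)=\Delta$. Moreover $T_h[q]\circ Q$ is a cheapest $h$-walk to $v$, and hence a simple path. Thus $T_h[q]$ contains no edge of $Q$, and in both lists the edges after $f$ are exactly those lying on $Q$.

Let $f'\in E(Q)$. Every $i$-walk to $v$ of cost at most $\tau$ visits $q$, and $T_i[q]$ avoids $f'$. Therefore
\[
f'\notin\dom_i(v,\tau)\iff d_i(q)+\dist(q,v,K\setminus f')\le\tau .
\]
In the same way,
\[
f'\notin\dom_j(v,\tau-\Delta)\iff d_j(q)+\dist(q,v,K\setminus f')\le\tau-\Delta .
\]
The two conditions are identical, so the lists agree from $f$ onwards.
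\end{proof}

\paragraph{Algorithm.} Compute all the forests $T_i$. Then process $\tau=0,1,\dots,\Lambda$ in this order. For each vertex $v$, go over the indices $i$ with $d_i(v)\le\tau$ in \emph{decreasing} order, and apply the first rule that fits. Here $C$ is the list from Claim~\ref{clm:prefix}.
\begin{enumerate}[(a)]
\item If $v$ is a root of $T_i$, or if $\dom_i(v,\tau-1)$ is defined and empty, then $\dom_i(v,\tau)$ is empty.
\item Suppose we have already found some $j>i$ with $\dom_j(v,\tau)\ne\emptyset$. Cut $C$ just after the last edge of $\dom_j(v,\tau-\Delta)$, where $\Delta=d_i(v)-d_j(v)$.
\item Otherwise, find the correct prefix of $C$ by binary search. To test an edge $f$, scan the edges entering $v$. We have $f\notin\dom_i(v,\tau)$ exactly when some edge $(w,v)\ne f$ satisfies $d_i(w)\le\tau-1$ and $f\notin\dom_i(w,\tau-1)$.
\end{enumerate}

\paragraph{Correctness.} Rule (a) is immediate, and rules (b) and (c) follow from the two claims. Every list we consult either has a smaller budget, or has the same vertex and budget and a larger index. So it has already been computed.

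\paragraph{Runtime.} We store each list as a root-to-node path in a growing forest whose nodes are labelled by edges. Each node points to its ancestors at distances $1,2,4,\dots$. Appending an edge adds a leaf, and taking a prefix selects an ancestor. The lists are sorted, so selection and membership reduce to binary search. Each operation thus takes $\tO(1)$ time. The forests $T_i$ cost $\tO(k(m+N))$, and everything else apart from the scans costs $\tO(k\Lambda N)$.

Fix a vertex $v$. Rule (c) returns an empty list at most once for each $i$, because rule (a) then applies to all larger $\tau$. It returns a nonempty list at most once for each $\tau$, because rule (b) is then available for all smaller $i$. So rule (c) is used at most $k+\Lambda+1$ times for $v$, and all scans together cost $\tO((k+\Lambda)m)$. This proves Lemma~\ref{lem:nested}.

\section{One failure on the $st$-path}\label{sec:one}

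In this section and the next, $L$ is a power of two with $L=\Theta(n^{2/3})$, and $U=U_L\cup\{s,t\}$. Thus $|U|=\tO(n^{1/3})$, and each call to Lemma~\ref{lem:msrp} with source set $U$ takes $\tO(n^{8/3})$ time.

\begin{lemma}\label{lem:one}
The values $\dist(s,t,G\setminus\{e_i,f\})$, for all $i$ and all $f\in(E^*\setminus E(\pi))\cup\{\bot\}$, can be computed combinatorially in $\tO(n^{8/3})$ time with high probability.
\end{lemma}

Let $\alpha$ be the detour of a canonical path for $\{e_i,f\}$. It leads from some $u_a$ to some $u_b$ with $a\le i<b$.

\subsection*{Case 1: $|\alpha|>L$}

\paragraph{Algorithm.} Apply Lemma~\ref{lem:msrp} with sources $U$ in $H$ and in its reverse. Use the estimate
\begin{equation}\label{eq:pivot}
\min_{r\in U}\Big\{\min_{a\le i}\big(a+\dist(u_a,r,H\setminus f)\big)+\min_{b>i}\big(\dist(r,u_b,H\setminus f)+\ell-b\big)\Big\}.
\end{equation}

\paragraph{Runtime.} For fixed $r$ and $f$, the inner minima for all $i$ are prefix and suffix minima, which take $O(n)$ time. So the estimates cost $\tO(|U|n^2)$ beyond the two calls.

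\paragraph{Correctness.} Each term is the length of an $st$-walk avoiding $e_i$ and $f$. The detour contains a pivot $r$, and the term for this pivot is exact.

\subsection*{Case 2: $|\alpha|\le L$}

\paragraph{Algorithm.} For each $q\ge0$ with $qL<\ell$, let $K_q$ be the subgraph of $H$ induced by the vertices with $(q-1)L\le\phi(v)\le(q+2)L$. Apply Lemma~\ref{lem:nested} to $K_q$ with $\Lambda=3L$. The sources are the vertices $u_a$ with $(q-1)L\le a<(q+1)L$, indexed by $a$, and $u_a$ has offset $a-(q-1)L$. The condition on the offsets holds because $\pi$ is a shortest path. For $qL\le i<(q+1)L$, use the estimate
\[
(q-1)L+\min_{i<b\le\min\{\ell,\,i+L\}}\{d_i^f(u_b)+\ell-b\}.
\]

\paragraph{Runtime.} Each vertex and each edge lies in $O(1)$ of the graphs $K_q$. So the calls cost $\tO(Lm+L^2n)$ in total. Each of the $O(n^2)$ estimates takes $\tO(L)$ time. Both contributions are $\tO(n^{8/3})$.

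\paragraph{Correctness.} Again each finite term is the length of an $st$-walk avoiding $e_i$ and $f$. Every vertex $v$ of $\alpha$ satisfies
\[
i-L<b-L\le\phi(v)\le a+L\le i+L .
\]
Hence $\alpha$ lies in $K_q$, $u_a$ is one of the first sources up to index $i$, and $b\le i+L$. So $\alpha$ is an $i$-walk of cost at most $3L$, and the term for $b$ is exact. This completes the proof of Lemma~\ref{lem:one}.

\section{Both failures on the $st$-path}\label{sec:two}

\begin{lemma}\label{lem:two}
The values $\dist(s,t,G\setminus\{e_i,e_j\})$, for all $i<j$, can be computed combinatorially in $\tO(n^{8/3})$ time with high probability.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Combine Lemmas~\ref{lem:designated}, \ref{lem:one} and \ref{lem:two}.
\end{proof}

Let $F=\{e_i,e_j\}$, and let $\rho$ be a canonical shortest path in $G\setminus F$.

\subsection*{Case 1: $j-i<3L$}

\paragraph{Algorithm.} Let $q=\lfloor i/L\rfloor$. Both failures lie on the window $\gamma_q=\pi[u_{qL},u_{\min\{\ell,(q+4)L\}}]$. Let $H_q$ be the subgraph of $H$ induced by the vertices with $(q-1)L\le\phi(v)\le(q+5)L$. For each $q$, build a weighted graph on $V(\gamma_q)\cup\{s',t'\}$, where $s',t'$ are new copies of $s,t$. It has the following edges.
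\begin{itemize}
\item The edges of $\gamma_q$.
\item For all $x,y\in V(\gamma_q)$, a shortcut $(x,y)$ of weight
\[
\min\Big\{\dist(x,y,H_q),\ \min_{r\in U}\{\dist(x,r,H)+\dist(r,y,H)\}\Big\}.
\]
\item For all $x\in V(\gamma_q)$, shortcuts $(s',x)$ and $(x,t')$, and also a shortcut $(s',t')$. Their weights are the corresponding distances in $G\setminus E(\gamma_q)$.
\end{itemize}
Apply Lemma~\ref{lem:cubic} to this graph with terminals $s',t'$.

\paragraph{Runtime.} The searches from $V(\gamma_q)$ in $H_q$ cost $O(Lm)$ over all $q$. The searches to and from the pivots, and those in the graphs $G\setminus E(\gamma_q)$, cost $\tO(mn/L)$. Evaluating the weights and applying Lemma~\ref{lem:cubic} costs $\tO(L^2|U|+L^3)$ for each of the $O(n/L)$ windows. The sum is $\tO(n^{8/3})$.

\paragraph{Correctness.} Every shortcut stands for a walk that avoids $E(\gamma_q)$, so we never underestimate. Cut $\rho$ at its vertices on $\gamma_q$. The first and last parts, or all of $\rho$ if there is no such vertex, are covered by the shortcuts at $s'$ and $t'$.

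Since $\rho$ is canonical, no other part visits $\pi$ outside the window. Each other part is therefore an edge of $\gamma_q$ or a path in $H$. Such a path lies in $H_q$ if it has at most $L$ edges, and contains a pivot otherwise. In both cases the shortcut is no longer than the path.

\subsection*{Case 2: $j-i\ge3L$}

Now let $q=\lfloor j/L\rfloor$, so that
\begin{equation}\label{eq:gap}
i+L<(q-1)L\le j-L .
\end{equation}
Since $\phi$ and $\lambda$ increase by at most $1$ per edge, a walk with at most $L$ edges has the following properties.
\begin{enumerate}[(P1)]
\item If it contains $e_i$, then its last vertex $v$ has $\phi(v)\le i+L$.
\item If it contains $e_j$, then its first vertex $v$ has $\lambda(v)>j-L$.
\end{enumerate}

\paragraph{Preparation.} Build a graph $\hat G$ as follows. Start with $G$. For each $p\ge0$ with $pL<\ell$, add a copy $v^p$ of every vertex $v$ with $(p-1)L\le\lambda(v)<(p+1)L$. For each copy $v^p$ and each edge $(v,w)$ of $H$:
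\begin{itemize}
\item add the edge $(v^p,w^p)$ if $w^p$ exists;
\item add the edge $(v^p,w)$ if $\lambda(w)<(p-1)L$.
\end{itemize}
The graph $\hat G$ has at most $3n$ vertices. Apply Lemma~\ref{lem:msrp} with sources $U$ in $G$ and in the reverse of $\hat G$.

\paragraph{Algorithm.} For each pair $(i,j)$, build a weighted graph on $U$. For $r,r'\in U$, add the following edges.
\begin{enumerate}[(i)]
\item If $\phi(r')\le i$, an edge $(s,r')$ of weight $\phi(r')$. If $\lambda(r)>j$, an edge $(r,t)$ of weight $\ell-\lambda(r)$.
\item If $\phi(r')>i+L$, an edge $(r,r')$ of weight $\dist(r,r',G\setminus e_j)$.
\item If $\lambda(r)\le j-L$, an edge $(r,r')$ of weight $\dist(r,r',G\setminus e_i)$.
\item If $j-L<\lambda(r)\le j$ and $i<\phi(r')\le i+L$, an edge $(r,r')$ of weight
\[
\min_{v\in\{r\}\cup\{u_z\,:\,(q-1)L\le z\le j\}}\big\{\dist(r,v,G\setminus e_j)+\dist(v^q,r',\hat G\setminus e_i)\big\}.
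\]
\end{enumerate}
Discard the edges of types (ii)--(iv) whose weight exceeds $L$. The estimate is the distance from $s$ to $t$ in this graph, computed by Dijkstra's algorithm.

\paragraph{Runtime.} The preparation takes $\tO(n^{8/3})$ time. A fixed pair $(r,r')$ receives an edge of type (iv) for at most $L^2$ pairs $(i,j)$, and each such weight takes $\tO(L)$ time. These edges therefore cost $\tO(|U|^2L^3)=\tO(n^{8/3})$. All remaining work takes $\tO(|U|^2)$ time for each $(i,j)$, which is $\tO(n^{8/3})$ in total.

\paragraph{Correctness.} The next two claims complete the proof of Lemma~\ref{lem:two}.

\begin{claim}
Every retained edge corresponds to a walk of the same length in $G\setminus F$.
\end{claim}
\begin{proof}
Along a shortest path from $s$ the function $\phi$ increases, and along a shortest path to $t$ the function $\lambda$ increases. This settles type (i). Types (ii) and (iii) follow from (P1) and (P2), respectively.

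For type (iv), the first walk avoids $e_j$. It is either empty or ends at some $u_z$ with $z>i+L$, by \eqref{eq:gap}. So it also avoids $e_i$, by (P1). The second walk uses copies of edges of $H$ until it reaches an original vertex $w$, and $\lambda(w)<(q-1)L\le j-L$. From there it runs in $G\setminus e_i$, and it avoids $e_j$ by (P2).
\end{proof}

\begin{claim}
The graph contains an $st$-path of weight at most $|\rho|$.
\end{claim}
\begin{proof}
Let $x$ be the last pivot on $\rho$ with $\phi(x)\le i$. Let $y$ be the first pivot after $x$ with $\lambda(y)>j$. Edges of type (i) cover $\rho[s,x]$ and $\rho[y,t]$.

Consider consecutive pivots $r,r'$ on $\rho[x,y]$, and let $\beta=\rho[r,r']$. Then $|\beta|\le L$ and $\phi(r')>i$. Also $\lambda(r)\le j$, by the choice of $y$ and because $\lambda(x)\le\phi(x)\le i$. If the condition of (ii) or (iii) holds, the corresponding edge has weight at most $|\beta|$. Otherwise the condition of (iv) holds, and \eqref{eq:gap} gives
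\[
\lambda(r')\le\phi(r')<(q-1)L\le\lambda(r).
\]

No vertex $w$ of $\beta$ has $\lambda(w)>j$. Indeed, a shortest path in $G$ from such a vertex to $t$ avoids $F$. Then $\rho[w,t]$ would be a shortest path in $G$, which would force $\lambda(r')>j$.

Let $w$ be the first vertex of $\beta$ with $\lambda(w)<(q-1)L$. All earlier vertices of $\beta$ have $\lambda$-level between $(q-1)L$ and $j$, so they have a copy with index $q$. Let $v$ be the last of them that lies on $\pi$, or $v=r$ if there is none. Then $v$ is a candidate in (iv).

No edge of $\beta[v,w]$ belongs to $\pi$: its last edge decreases $\lambda$, and its other edges end outside $\pi$. So $\beta[v,r']$ lifts to a path from $v^q$ to $r'$ in $\hat G\setminus e_i$. The edge of type (iv) therefore has weight at most $|\beta[r,v]|+|\beta[v,r']|=|\beta|$.
\end{proof}

\section{Algebraic algorithm for weighted digraphs}\label{sec:weighted}

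In this section $G$ has integer weights in $\{-M,\dots,M\}$ and no negative cycle, and parallel edges are allowed. Let $\dist^k(x,y,G)$ be the least weight of an $xy$-path with at most $k$ edges.

\subsection{Sketches}

We use the following form of the graph compression from \cite{Vas11,GV20}.

\begin{definition}
A \emph{$k$-sketch of $G\setminus B$ on $X\subseteq V$} is a matrix $A$, indexed by $X\times X$ and with entries in $\{-Mk,\dots,Mk\}\cup\{\infty\}$, such that
\[
\dist(x,y,G\setminus B)\le A(x,y)\le\dist^k(x,y,G\setminus B)\qquad\text{for all }x,y\in X.
\]
\end{definition}

The weight matrix of $G\setminus B$, with zero diagonal, is a $1$-sketch on $V$. All edge sets below are chosen independently of the pivots used to sketch them.

\begin{lemma}\label{lem:step}
Let $B'\subseteq B$ and $X\supseteq V(B)\cup U_k$. Given a $k$-sketch of $G\setminus B$ on $X$, we can compute a $2k$-sketch of $G\setminus B'$ on $X$ in $\tO(\min\{Mk|X|^\omega,|X|^3\})$ time.
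\end{lemma}
\begin{proof}
Insert the edges of $B\setminus B'$ into the matrix by taking entrywise minima. Then square it $\log_2(2k)$ times with Lemma~\ref{lem:minplus}. After each product, raise the entries below $-2Mk$ to $-2Mk$, and replace those above $2Mk$ by $\infty$. No entry ever drops below the distance in $G\setminus B'$.

Take a lightest $xy$-path in $G\setminus B'$ with at most $2k$ edges, and cut it at its vertices in $X$. There are at most $2k$ pieces. Each is an edge of $B\setminus B'$ or a path in $G\setminus B$ with at most $k$ edges, so the initial matrix bounds its weight from above. Every sub-path has weight in $[-2Mk,2Mk]$, so rounding never lifts an entry above the weight of the corresponding sub-path. By induction on the squarings, the final entry is at most the weight of the path.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}

Apply Lemma~\ref{lem:designated}, and add $s,t$ to all sets $U_k$. Pad $E^*$ with dummy elements so that its size is a power of two $h=\Theta(n)$, no smaller than the number of vertices. Halve $E^*$ recursively, so that at level $k=1,2,4,\dots,h$ there are $k$ blocks of size $h/k$.

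As in \cite{HT26b}, we recurse on pairs of blocks. For each pair $B_1,B_2$ of blocks at level $k$, we compute a $k$-sketch of $G\setminus(B_1\cup B_2)$ on $V(B_1\cup B_2)\cup U_k$. It is obtained from the sketch for the two parent blocks by Lemma~\ref{lem:step} and restriction. At level $h$ the blocks are single edges and the hop bound is vacuous, so the $(s,t)$ entries are the required distances.

Level $k$ has $k^2$ sketches on $\tO(n/k)$ vertices, so it costs $\tO(\min\{Mn^\omega k^{3-\omega},\,n^3/k\})$. Finally,
\[
\min\{Mn^\omega k^{3-\omega},\,n^3/k\}\le (Mn^\omega k^{3-\omega})^{\frac1{4-\omega}}(n^3/k)^{\frac{3-\omega}{4-\omega}}=M^{\frac1{4-\omega}}n^{2+\frac1{4-\omega}} .
\]
This proves Theorem~\ref{thm:weighted}.

\section{Algebraic algorithm for unweighted digraphs}\label{sec:omega}

\subsection{Replacement paths between two vertex sets}

Compression introduces weights, so in this subsection $G$ has weights in $\{1,\dots,M\}$ and may have parallel edges.

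\begin{lemma}\label{lem:kernel}
Let $h=O(n)$ be a power of two. Let $B_1,\dots,B_h\subseteq E$ and $Z\subseteq V$ all have size $\tO(n/h)$. In $\tO(Mn^\omega)$ total time we can compute, for each $a$, an $h$-sketch of $G\setminus B_a$ on $X_a=V(B_a)\cup Z\cup U_h$.

Define the \emph{kernel} $K_a$ as the graph on $X_a$ whose edges are the finite off-diagonal entries of this sketch together with the edges of $B_a$. For any polynomially many sets $B'\subseteq B_a$ fixed in advance, with high probability
\[
\dist(x,y,K_a\setminus B')=\dist(x,y,G\setminus B')\qquad\text{for all }x,y\in X_a .
\]
\end{lemma}
\begin{proof}
Put the sets $B_a$ at the leaves of a complete binary tree. At a node of depth $\log_2k$, let $B$ be the union of the sets below it. Compute a $k$-sketch of $G\setminus B$ on $V(B)\cup Z\cup U_k$ from that of the parent, using Lemma~\ref{lem:step}. This depth costs $\tO(k\cdot Mk(n/k)^\omega)=\tO(Mn^\omega)$.

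The kernel never underestimates a distance. Conversely, the vertices of $X_a$ cut a shortest path in $G\setminus B'$ into edges of $B_a\setminus B'$ and paths in $G\setminus B_a$ with at most $h$ edges.
\end{proof}

\begin{lemma}\label{lem:subset}
Let $E^*$ be a set of $O(n)$ edges, and let $S,T\subseteq V$ be nonempty. All values $\dist(x,y,G\setminus f)$ with $x\in S$, $y\in T$ and $f\in E^*\cup\{\bot\}$ can be computed with high probability in $\tO(Mn^\omega+Mn|S||T|)$ time.
\end{lemma}
\begin{proof}
Reversing the graph if necessary, assume $|S|\le|T|$. Let $\kappa$ be the largest power of two not exceeding $n/|T|$. Add $S\cup T$ to every $U_k$ with $k\le\kappa$, which keeps $|U_k|=\tO(n/k)$. Put $X=U_\kappa$, so that $|X|=\tO(|T|)$.

\paragraph{Short paths with one failure.} We use random deletions as in \cite{WY13}. Put each edge of $E^*$ into one of $2\kappa$ buckets at random, and apply Lemma~\ref{lem:kernel} to the buckets with $Z=X$. A fixed path that avoids $f$ and has at most $\kappa$ edges avoids the whole bucket of $f$ with probability at least $1/2$. Repeat this $O(\log n)$ times. Let $\nu(g,y,f)$ be the least $(g,y)$ entry among the sketches for the buckets containing $f$. With high probability,
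\[
\dist(g,y,G\setminus f)\le\nu(g,y,f)\le\dist^\kappa(g,y,G\setminus f)\qquad\text{for all }g,y\in X,\ f\in E^*.
\]

\paragraph{Paths without failures.} Following Yuster and Zwick \cite{YZ05}, for each power of two $k<2n$ we compute values $Y_k(g,v)$, for $g\in U_k$ and $v\in V$. They satisfy $\dist(g,v,G)\le Y_k(g,v)\le\dist^k(g,v,G)$, and the finite ones are at most $Mk$.

The matrix $Y_1$ is the weight matrix. Lemma~\ref{lem:step} with $B=\emptyset$ gives, level by level, a $2k$-sketch of $G$ on $U_k$. Let $Y_{2k}$ be the min-plus product of its rows in $U_{2k}$ with $Y_k$, with values above $2Mk$ replaced by $\infty$. This is correct because a path can be split at its last vertex in $U_k$. The product consists of $O(k)$ square products of dimension $\tO(n/k)$, so it takes $\tO(Mn^\omega)$ time. We compute $Y_k(v,g)$ symmetrically.

A shortest $xy$-path with $p$ edges meets $U_k$ when $p\le k<2p$. Hence
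\[
\dist(x,y,G)=\min_k\min_{g\in U_k}\{Y_k(x,g)+Y_k(g,y)\},
\]
which takes $\tO(n)$ time to evaluate. Expanding witnesses gives a shortest path within the same time, since the weights are positive.

\paragraph{One source.} We adapt the recurrence of \cite{GJM20,HI26}. Fix $x\in S$, and find a shortest path $Q_y$ from $x$ to each reachable $y\in X$. A \emph{state} is a pair $(y,f)$ with $f\in E^*\cap E(Q_y)$. For all other pairs, $\dist(x,y,G\setminus f)=\dist(x,y,G)$ is known.

For a state $(y,f)$, let $\xi$ be the distance from the head of $f$ to $y$, which can be read from $Q_y$. The state is \emph{near} if $\xi<2M\kappa$. Otherwise it has \emph{scale} $k$, for the power of two $k>\kappa$ with $Mk\le\xi<2Mk$. We claim that
\[
\dist(x,y,G\setminus f)=
\begin{cases}
\min_{g\in X\setminus\{y\}}\{\dist(x,g,G\setminus f)+\nu(g,y,f)\}&\text{for a near state},\\[2pt]
\min_{g\in U_k\setminus\{y\}}\{\dist(x,g,G\setminus f)+Y_k(g,y)\}&\text{for scale }k.
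\end{cases}
\]
In the first case no term underestimates. Equality holds when $g$ is the last vertex of $X$ before $y$ on the replacement path.

In the second case, a finite value $Y_k(g,y)$ is at most $Mk\le\xi$. So a shortest $gy$-path avoids $f$, and no term underestimates. The replacement path has weight more than $Mk$, and hence more than $k$ edges. One of the $k$ vertices preceding $y$ on it lies in $U_k$, and this vertex gives equality.

We have $U_k\subseteq X$ for $k>\kappa$, and all the added lengths are positive. So for each $f$ the recurrences form a shortest path problem on the states, which Dijkstra's algorithm solves. A vertex $y$ has at most $2M\kappa$ near states, each with $|X|=\tO(n/\kappa)$ terms. It has at most $Mk$ states of scale $k$, each with $\tO(n/k)$ terms. One source therefore costs $\tO(Mn|X|)=\tO(Mn|T|)$.
\end{proof}

From now on $G$ is again unweighted, with designated edges as in Lemma~\ref{lem:designated}.

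\subsection{One failure on the $st$-path}

\begin{lemma}\label{lem:one-alg}
The values in Lemma~\ref{lem:one} can be computed with high probability in $\tO(n^\omega)$ time.
\end{lemma}
\begin{proof}
For each power of two $L\le n$, we handle the detours with $L\le|\alpha|<2L$. Let $q=\lfloor i/L\rfloor$. As in Section~\ref{sec:one}, such a detour lies in the subgraph $K_q$ of $H$ induced by the vertices with $(q-2)L\le\phi(v)\le(q+3)L$. It also contains a vertex of $U_L$.

Let $n_q=|V(K_q)|$, $S=U_L\cap V(K_q)$ and $T=V(\pi)\cap V(K_q)$. Then $|S|=\tO(1+n_q/L)$ and $|T|\le\min\{n_q,5L+1\}$, so $|S||T|=\tO(n_q)$. The graph $K_q$ has $O(n_q)$ designated edges, and any other failure acts on it as $\bot$. If $S\neq\emptyset$, Lemma~\ref{lem:subset} gives all single-failure distances in $K_q$ from $S$ to $T$ and from $T$ to $S$, in $\tO(n_q^\omega)$ time.

We then evaluate \eqref{eq:pivot}, with $K_q$ and $S$ in place of $H$ and $U$, in $O(|S||T|n_q)=\tO(n_q^2)$ time. Since $\sum_qn_q=O(n)$, each value of $L$ costs $\tO(n^\omega)$.
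\end{proof}

\subsection{Both failures on the $st$-path}

\begin{lemma}\label{lem:two-alg}
The values in Lemma~\ref{lem:two} can be computed with high probability in $\tO(n^\omega)$ time.
\end{lemma}

Let $F=\{e_i,e_j\}$ and $\delta=\dist(s,t,G\setminus F)$. We may assume $\delta<\infty$.

\subsubsection*{Case 1: $j-i<8\sqrt n$}

Cover $\pi$ by $O(\sqrt n)$ overlapping windows with $O(\sqrt n)$ edges each, so that every such pair lies in one window. Apply Lemma~\ref{lem:kernel} to the edge sets of the windows, with $h=\Theta(\sqrt n)$ and $Z=\{s,t\}$. Each kernel has $\tO(\sqrt n)$ vertices, so Lemma~\ref{lem:cubic} solves all of them in $\tO(n^2)$ total time.

\subsubsection*{Case 2: $D\le j-i<2D$ for a power of two $D\ge4\sqrt n$}

\paragraph{Preparation.} Put $L=D/4$, and fix a tree of shortest paths to $t$ that contains $\pi$. For a vertex $z$, let $\theta(z)$ be the index of the first vertex of $\pi$ on the tree path from $z$. Let $R$ be the set of vertices whose $\lambda$-level lies in a least populated residue class modulo $L$, so that $|R|\le n/L$. This is a modulo-layer hitting set in the sense of \cite{HT26a}.

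Cut $\pi$ at the vertices $u_{\theta(z)}$ for $z\in R$. This gives $O(n/D)$ \emph{segments}. Each has at most $L$ edges, because $R$ contains every $L$-th vertex of $\pi$. Let $J=\pi[u_\theta,u_{\theta'}]$ be the segment containing $e_j$. Then $\theta>j-L\ge i+3L$. Define
\[
G'=G\setminus(E(J)\cup\{e_i\}),\qquad G''=G\setminus(E(\pi[u_\theta,u_{j+1}])\cup\{e_i\}),
\]
and let $\eta(v)=\dist(v,t,G'')$. A path that reaches $\pi[u_{j+1},t]$ may follow $\pi$ from there on, so
\[
\eta(v)=\min\Big\{\dist(v,t,G'),\ \min_{j<b\le\theta'}\{\dist(v,u_b,G')+\ell-b\}\Big\}.
\]

\begin{claim}\label{clm:tooth}
Either $\delta=\eta(s)$, or $\delta=\dist(s,u_\theta,G')+\dist(u_\theta,t,G\setminus F)$.
\end{claim}
\begin{proof}
Both expressions are at least $\delta$. Let $\rho$ be a canonical shortest path in $G\setminus F$. If it has no vertex on $\pi[u_\theta,u_j]$, then it lies in $G''$ and we are done.

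Otherwise let $u_y$ be its first such vertex. Since $\rho$ is canonical, $\rho[s,u_y]$ has no edge of $J$. This prefix visits every $\lambda$-level from $0$ to $y$, and $y-i>L$. So it contains a vertex $z\in R$ with $i<\lambda(z)\le y$. The tree path $Q$ from $z$ to $t$ avoids $e_i$, because $\lambda$ increases along it.

If $Q$ also avoids $e_j$, then it first meets $\pi$ after $e_j$. In this case $\rho[s,z]\circ Q$ is a walk in $G''$ of length at most $\delta$.

If $Q$ contains $e_j$, then $\theta(z)\le j$. As $u_{\theta(z)}$ is a cut point, this gives $\theta(z)\le\theta$. Hence $Q[z,u_y]$ avoids $F$ and passes through $u_\theta$. Substituting it for $\rho[z,u_y]$ gives a walk in $G\setminus F$ of length at most $\delta$, whose prefix up to $u_\theta$ lies in $G'$.
\end{proof}

\paragraph{Algorithm.} Let $U_J=\{g\in U_L:\theta-2D<\phi(g)\le\theta+2L\}$. We take the least of the following estimates.
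\begin{enumerate}[(i)]
\item $\eta(s)$.
\item $\dist(s,u_\theta,G')+\dist(u_\theta,t,G\setminus e_j)$, provided that the second summand is at most $\ell-\theta+L$.
\item $\dist(s,u_\theta,G')+\min_{g\in U_J}\big\{\min_{\theta\le a\le j}\big(a-\theta+\dist(u_a,g,G')\big)+\eta(g)\big\}$.
\end{enumerate}
One call to Lemma~\ref{lem:subset} in $G$, with $S=V(\pi)$, $T=\{t\}$ and $E^*=E(\pi)$, gives the second summand in (ii).

To obtain the distances in $G'$, let $I_J=\{e_a:\theta-2D\le a<\theta\}$, which contains $e_i$. Apply Lemma~\ref{lem:kernel} to the sets $E(J)\cup I_J$ of all segments, with $h=\Theta(n/D)$ and $Z=U_L\cup\{s,t\}$. This is allowed because $|Z|=\tO(n/D)=\tO(D)$. Delete $E(J)$ from the kernel of $J$. In the resulting graph, apply Lemma~\ref{lem:subset} in both directions between $S_J=U_J\cup\{s,t\}$ and $T_J=V(J)\cup\{s,t\}$, with $E^*=I_J$. This yields every distance in $G'$ that occurs above.

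\paragraph{Runtime.} The call in $G$ and the construction of the kernels take $\tO(n^\omega)$ time. Each $g\in U_L$ belongs to $U_J$ only for segments of total length $O(D)$. Therefore
\[
\sum_J|S_J||T_J|=O(D|U_L|+n)=\tO(n).
\]
Each kernel has $\tO(D)$ vertices and weights $O(n/D)$. So the calls on the kernels cost
\[
\tO\Big(\frac nD\cdot\frac nD\cdot D^\omega+n\sum_J|S_J||T_J|\Big)=\tO(n^\omega).
\]
Using prefix and suffix minima along $J$, all the estimates take $O(D\sum_J|S_J||T_J|)=\tO(n^2)$ time. There are $O(\log n)$ values of $D$.

\paragraph{Correctness.} Estimates (i) and (iii) are lengths of walks in $G\setminus F$. So is (ii), because any walk to $t$ through $e_i$ has length at least $\ell-i>\ell-\theta+L$.

By Claim~\ref{clm:tooth}, we may assume $\delta=\dist(s,u_\theta,G')+\dist(u_\theta,t,G\setminus F)$. If the last distance is at most $\ell-\theta+L$, then (ii) is exact. Otherwise take a shortest path from $u_\theta$ to $t$ in $G\setminus F$ of the form
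\[
\pi[u_\theta,u_a]\circ\beta\circ\pi[u_b,t],\qquad\theta\le a\le j<b,
\]
where $\beta$ has no inner vertex on $\pi[u_\theta,t]$. It exists by the argument used for canonical paths. Then $\beta$ lies in $G'$, and $|\beta|>L$.

One of the first $L$ vertices of $\beta$ is some $g\in U_L$, and $\phi(g)\le j+L<\theta+2L$. If we had $\phi(g)\le i$, a shortest path from $s$ to $g$ would avoid $F$ and have length less than $\theta$. This would give an $st$-walk in $G\setminus F$ shorter than $\delta$. Hence $\phi(g)>i>\theta-2D$, so $g\in U_J$, and (iii) is exact. This proves Lemma~\ref{lem:two-alg}.

\subsection{Proof of Theorem~\ref{thm:omega}}

Apply Lemma~\ref{lem:designated}, and solve each of the $O(\log^2n)$ instances with Lemmas~\ref{lem:one-alg} and \ref{lem:two-alg}.

\end{document}
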